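# The Turán number of every 3-uniform natural tight path

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bright, Milans and Porter determined the ordered Turán number of the naturally ordered tight path $P_s^{(r)}$ for $s<2r$ and even $n$. They also conjectured its asymptotic value for $r=3$ and all $s$. We prove their conjecture in exact form, for every $s$ and every $n$. For arbitrary $r$ and $s$ we give a construction whose number of non-edges is within a factor $r-1$ of the minimum. The construction is optimal when $r\le3$ or $s<2r$.

## 1. Introduction

A *$j$-window* of a finite ordered set is a set of $j$ consecutive elements. The *natural tight path* $P_s^{(r)}$ has $s$ linearly ordered vertices, and its edges are the $r$-windows. Let $\vec{\mathrm{ex}}(n,P_s^{(r)})$ be the largest number of edges in an $r$-uniform hypergraph on $[n]$ with no order-preserving copy of $P_s^{(r)}$. It is convenient to count non-edges, so put
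$$\tau(n;r,s)=\binom nr-\vec{\mathrm{ex}}(n,P_s^{(r)}).$$
We write $u_+=\max\{u,0\}$.

### Previous results

Bright, Milans and Porter [1] proved the following.

* Their main theorem determines $\tau(n;r,s)$ when $r\le s\le2r-1$ and $n$ is even. In this range $\tau=(2^{r-s}+o(1))\binom nr$. The lower bound comes from packing edge-disjoint paths.
* If $r\mid s$, then $\tau\ge((r/s)^r-o(1))\binom nr$, and even fractional packings give no better constant. If $r-1\mid s-1$, then $\tau\le\big((\frac{r-1}{s-1})^{r-1}+o(1)\big)\binom nr$.
* For $r=3$ we have $\tau\le\big(1/\lfloor (s-1)^2/4\rfloor+o(1)\big)\binom n3$.

They conjectured that the last bound is asymptotically sharp for every $s$. For odd $s$, they proved that it is sharp among constructions arising from *monotone* labelings, defined in Section 2.

Upper bounds on Turán numbers of cliques also apply to paths. De Caen's theorem [2] gives $\tau\ge\big(\binom{s-1}{r-1}^{-1}-o(1)\big)\binom nr$. In the first open case, $P_6^{(3)}$, the bounds in [1] place the Turán density between $5/6$ and $7/8$. The flag algebra bound for $K_6^{(3)}$ recorded in [3] lowers $7/8$ to $0.8584$. To my knowledge, no case with $r\ge3$ and $s\ge2r$ had been determined, even asymptotically.

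### New results

**Theorem 1.** For all $s\ge3$ and $n\ge1$,
$$\vec{\mathrm{ex}}(n,P_s^{(3)})=\binom n3-\sum_{x,y\ge1}\Big(n-\Big\lceil\frac{s-1}2\Big\rceil x-\Big\lfloor\frac{s-1}2\Big\rfloor y\Big)_+ .$$
In particular, the Turán density of $P_s^{(3)}$ is $1-1/\lfloor(s-1)^2/4\rfloor$, as conjectured in [1].

For odd $s$, the density statement would follow from Turán's open conjecture that $K_s^{(3)}$ has Turán density $1-4/(s-1)^2$. For even $s$, the density in Theorem 1 is smaller than the known lower bound for $K_s^{(3)}$, so it cannot be obtained by comparison with the clique.

To state the general result, write $s-1=q_1+\dots+q_{r-1}$, where the integers $q_1\ge\dots\ge q_{r-1}\ge1$ differ by at most one. Define
$$N(n;r,s)=\#\big\{(x_0,\dots,x_{r-1})\in\mathbb Z_{\ge1}^{r}:\ x_0+q_1x_1+\dots+q_{r-1}x_{r-1}\le n\big\}.$$
For fixed $r$ and $s$, counting lattice points in a simplex gives
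$$N(n;r,s)=\frac1{q_1\cdots q_{r-1}}\binom nr+O(n^{r-1}).$$
Theorem 1 says that $\tau(n;3,s)=N(n;3,s)$.

**Theorem 2.** Let $2\le r\le s$ and $n\ge1$, and write $\tau=\tau(n;r,s)$ and $N=N(n;r,s)$.

* **(a)** $\tau\le N$. Moreover, $N$ is exactly the minimum number of bad $r$-sets in a monotone labeling.
* **(b)** $\tau\ge N/(r-1)$.
* **(c)** If $s\le2r-1$, then $\tau=N$.

Part (a) needs no divisibility condition. It also extends the monotone result of [1] to all $r$ and $s$, in exact form. For fixed $r\ge4$ and $s\to\infty$, part (b) improves the bound from de Caen's theorem by the factor $(r-1)^{r-2}/(r-1)!$, which grows exponentially in $r$. Part (c) is the exact Turán result of [1] with the parity condition on $n$ removed. For $r\ge4$ and $s\ge2r$, we do not determine $\tau$ exactly.

All proofs are self-contained. The main work is the lower bound for $r=3$, in Sections 3 and 4.

## 2. Labelings and the construction

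Put $k=s-r+1$. A *labeling* is a map $\phi:\binom{[n]}{r-1}\to[k]$. For an $r$-set $e$, let $e^-$ consist of its first $r-1$ elements and $e^+$ of its last $r-1$ elements. Call $e$ *good* if $\phi(e^-)<\phi(e^+)$, and *bad* otherwise. Let $\operatorname{bad}(\phi)$ be the number of bad $r$-sets. The labeling is *monotone* if $\phi(e^-)\le\phi(e^+)$ for every $e$.

As observed in [1] for $r=3$,
$$\tau(n;r,s)=\min_\phi\operatorname{bad}(\phi).\tag{1}$$
Indeed, a copy of $P_s^{(r)}$ made of good sets would require $k+1$ different labels. Conversely, given a $P_s^{(r)}$-free hypergraph, let $\phi(S)$ be one more than the largest number of edges in a natural tight path ending in $S$. Then $\phi(S)\in[k]$, and every edge is good.

### Chains

Let $e$ be an $r$-set with span $c=\max e-\min e$. Its *chain* is the set $Q$ of all elements of $[n]$ congruent modulo $c$ to an element of $e$. Thus $Q$ consists of $r-1$ residue classes, restricted to $[n]$. Every $r$-window of $Q$ has span $c$ and has chain $Q$. Hence every $r$-set is a window of exactly one chain. Let $L(Q)=|Q|-r+1$ be the number of $r$-windows of $Q$.

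The $s$-windows of chains are exactly the $s$-subsets of $[n]$ whose sequence of consecutive differences has period $r-1$. Such a set is specified by its first element $x_0$ and its first differences $x_1,\dots,x_{r-1}$. Its last element is $x_0+\sum q_ix_i$. Therefore
$$N=\sum_Q\big(L(Q)-k+1\big)_+.\tag{2}$$
We use this partition in the spirit of the saturated chain partitions of Greene and Kleitman [4].

### Proof of Theorem 2(a)

In a monotone labeling, the labels of the successive $(r-1)$-windows of a chain never decrease. So each chain has at most $k-1$ good $r$-windows, and (2) gives $\operatorname{bad}(\phi)\ge N$.

We now construct a monotone labeling that attains this bound. For an $(r-1)$-set $S$ and a positive integer $\theta$, let
$$U_S(\theta)=1+\sum_{v\in S}\Big\lfloor\frac{v-1}{\theta}\Big\rfloor,\qquad V_S(\theta)=k-\sum_{v\in S}\Big\lfloor\frac{n-v}{\theta}\Big\rfloor,$$
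and define
$$\phi(S)=\max_{\theta\ge1}\ \min\{U_S(\theta),V_S(\theta)\}.\tag{3}$$
Clearly $\phi(S)\le k$, and taking $\theta=n$ gives $\phi(S)\ge1$. As functions of $\theta$, $U_S$ is non-increasing and $V_S$ is non-decreasing.

Let $e$ have span $c$. When $S$ changes from $e^-$ to $e^+$, neither $U_S(\theta)$ nor $V_S(\theta)$ decreases, so $\phi$ is monotone. Each of them increases by at least $1$ if $\theta\le c$, and by at most $1$ if $\theta\ge c$.

Fix a chain $Q$ whose $r$-windows have span $c$, and put $L=L(Q)$. For an $(r-1)$-window $S$ of $Q$, the two sums above at $\theta=c$ count the elements of $Q$ before and after $S$. Hence
$$U_S(c)-V_S(c)=L-k+1.$$

If $L\le k-1$, the maximum in (3) is attained at some $\theta\le c$ for each such $S$. Every $r$-window of $Q$ is then good.

If $L\ge k$, the maximum is attained at some $\theta\ge c$ for each such $S$. So the label increases by at most $1$ at each step along $Q$. The first $(r-1)$-window has $U_S(c)=1$, and hence label $1$. The last has $U_S(c)\ge V_S(c)=k$, and hence label $k$. Thus at least $k-1$ of the $r$-windows are good.

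In both cases $Q$ has at most $(L-k+1)_+$ bad windows. By (2), $\operatorname{bad}(\phi)\le N$. ∎

## 3. The lower bound for $r=3$

In this section and the next, $r=3$ and $k=s-2$. Fix an arbitrary labeling $\phi$. A triple $u<v<w$ is bad when $\phi(uv)\ge\phi(vw)$. We must prove that $\operatorname{bad}(\phi)\ge N$.

All vectors below are nonnegative and are indexed by the labels $0,1,\dots,k$, where $0$ is an auxiliary label. For a vector $a$, write
$$|a|=\sum_ja_j,\qquad a(\ge\ell)=\sum_{j\ge\ell}a_j,\qquad a(<\ell)=\sum_{j<\ell}a_j .$$
If $a$ and $a'$ have all their coordinates in $[0,1]$, then for every $\ell$,
$$\langle a,a'\rangle\le a(\ge\ell)+a'(<\ell).\tag{4}$$
Define
$$K(a,a')=\min_{1\le\ell\le k}\big(a(\ge\ell)+a'(<\ell)\big),\qquad D(a)=\sum_{i<j}a_ia_j .$$

### From triples to pairs

The *list* of a vertex $v$ consists of the labels $\phi(uv)$ for $u<v$, arranged in non-increasing order and followed by infinitely many zeros. A *profile* of $v$ is the vector of multiplicities of the labels in some finite initial segment of this list. For a profile $a$, the number $D(a)$ counts the pairs of unequal entries in that segment.

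**Lemma 3.** Choose any profile $a^v$ for each vertex $v$. Then
$$\operatorname{bad}(\phi)\ge\sum_{v<w}K(a^v,a^w)-\sum_wD(a^w).$$

*Proof.* Fix $v<w$ and let $\ell=\phi(vw)\ge1$. The number of bad triples $u<v<w$ is at least
$$a^v(\ge\ell)\ge K(a^v,a^w)-a^w(<\ell).$$
It therefore suffices to show that $\sum_{v<w}a^w(<\phi(vw))=D(a^w)$ for each fixed $w$.

This sum runs over the positive entries of the list of $w$. An entry outside the chosen segment contributes $0$, since no chosen entry is smaller than it. An entry $j$ inside the segment contributes $a^w(<j)$. The total is $D(a^w)$. ∎

**Lemma 4.** If $p_1,\dots,p_n\in[0,1]$ and $R$ is a nonnegative integer, then
$$\sum_{v<w}p_vp_w\ge R\sum_vp_v-\binom{R+1}2.$$

*Proof.* Both sides are affine in each $p_v$, so we may assume that every $p_v$ is $0$ or $1$. If their sum is $M$, the left side minus the right side is $(M-R)(M-R-1)/2\ge0$. ∎

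### A sufficient condition

Let $\alpha=\lceil(s-1)/2\rceil$ and $\beta=\lfloor(s-1)/2\rfloor$. Among the labels $0,\dots,k$, exactly $\alpha$ are even and $\beta$ are odd. Put
$$\Lambda=\{(x,y)\in\mathbb Z_{\ge1}^2:\alpha x+\beta y\le n\},$$
and denote its row and column lengths by
$$R_y=\#\{x:(x,y)\in\Lambda\},\qquad C_x=\#\{y:(x,y)\in\Lambda\}.$$
Then
$$N=\sum_{(x,y)\in\Lambda}(n-\alpha x-\beta y)=n|\Lambda|-\alpha\sum_y\binom{R_y+1}2-\beta\sum_x\binom{C_x+1}2.\tag{5}$$
We assume that $\Lambda\ne\varnothing$, since otherwise $N=0$.

**Lemma 5.** Suppose that each vertex $v$ is assigned a profile $a^v$ and vectors $F_y^v$ and $G_x^v$ for $x,y\ge1$, only finitely many of them nonzero. Suppose that these vectors have coordinates in $[0,1]$, that each $F_y^v$ is supported on even labels, and that each $G_x^v$ is supported on odd labels. Assume that for all $v<w$,
$$\sum_y\langle F_y^v,F_y^w\rangle+\sum_x\langle G_x^v,G_x^w\rangle\le K(a^v,a^w),\tag{A}$$
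and that for all $v$,
$$\sum_yR_y|F_y^v|+\sum_xC_x|G_x^v|\ge|\Lambda|+D(a^v).\tag{B}$$
Then $\operatorname{bad}(\phi)\ge N$.

*Proof.* Substitute (A) into Lemma 3. Apply Lemma 4 with $R=R_y$ to each of the $\alpha$ even coordinates of $F_y$, and with $R=C_x$ to each of the $\beta$ odd coordinates of $G_x$. This gives
$$\operatorname{bad}(\phi)\ge\sum_v\Big(\sum_yR_y|F_y^v|+\sum_xC_x|G_x^v|-D(a^v)\Big)-\alpha\sum_y\binom{R_y+1}2-\beta\sum_x\binom{C_x+1}2 .$$
Now use (B) and (5). ∎

### The case of odd $s$

Let $s=2t+1$, so that $\alpha=\beta=t$, and let $m=\lfloor n/t\rfloor-1$. Then $R_y=C_y=(m+1-y)_+$ and $|\Lambda|=\binom{m+1}2$.

At each vertex, take the profile $a$ of the first $m$ entries of its list. Let $F_y$ be the indicator vector of the even labels $j$ with $a_j\ge y$. Let $G_x$ be the indicator vector of the odd labels $j$ with $a_j\ge x$.

The left side of (A) is $\sum_j\min\{a_j^v,a_j^w\}$, which is at most $K(a^v,a^w)$. The left side of (B) is
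$$\sum_j\sum_{y=1}^{a_j}(m+1-y)=m^2-\sum_j\binom{a_j}2=\binom{m+1}2+D(a).$$
So Lemma 5 gives $\operatorname{bad}(\phi)\ge N$ for odd $s$.

## 4. The case of even $s$

Let $s=2t+2$ with $t\ge1$, so that $\alpha=t+1$ and $\beta=t$. The indicator vectors used above can now violate (B) when a profile contains two different even labels. We compensate by also putting weight on odd labels that lie between them.

### 4.1. An inequality for sets of even labels

Let $\delta_j$ be the unit vector at label $j$. For a nonempty set $A$ of even labels, define
$$h_A=\sum_{\substack{i<j\\ \text{consecutive in }A}}\frac{\delta_{i+1}+\delta_{j-1}}2,\qquad f_A=\frac{\mathbf 1_A}{|A|},\qquad g_A=\frac{h_A}{|A|}.$$
Each consecutive pair in $A$ contributes total weight $1$ to $h_A$, on odd labels strictly between its two members. Hence $h_A$ has coordinates in $[0,1]$, and
$$|h_A|=|A|-1,\qquad h_A(\ge\ell)\le\mathbf 1_A(\ge\ell),\qquad h_A(<\ell)\le\mathbf 1_A(<\ell).\tag{6}$$

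Call a pair $(f,g)$ a *state* if it is a convex combination of pairs $(f_A,g_A)$. Since $g_A=0$ when $|A|=1$, every state satisfies
$$|f|=1,\qquad \max_jg_j\le\tfrac12,\qquad g(\ge\ell)\le f(\ge\ell),\qquad g(<\ell)\le f(<\ell).\tag{7}$$

**Lemma 6.** For any two states $(f,g)$ and $(f',g')$ and any $\ell\in[k]$,
$$\langle f,f'\rangle+2\langle g,g'\rangle\le f(\ge\ell)+f'(<\ell).$$

*Proof.* Both sides are affine in each state, so we may take the states to be $(f_A,g_A)$ and $(f_B,g_B)$. Put
$$p=\mathbf 1_A(\ge\ell),\qquad p'=\mathbf 1_B(<\ell),\qquad M=p+p',\qquad d=\min\{|A|,|B|\}.$$
After multiplication by $|A||B|$, the right side becomes $p|B|+p'|A|\ge dM$. It therefore suffices to prove
$$|A\cap B|+2\langle h_A,h_B\rangle\le dM.\tag{8}$$
By (4) and (6),
$$|A\cap B|\le M\qquad\text{and}\qquad\langle h_A,h_B\rangle\le\min\{M,d-1\}.$$
These give (8) if $M=0$, if $d=1$, if $d\ge3$, or if $d=2$ and $M\ge2$.

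In the remaining case $d=2$ and $M=1$, and it suffices to show that $\langle h_A,h_B\rangle\le\frac12$.

* Suppose $(p,p')=(1,0)$. Then $h_B$ is supported on labels greater than $\ell$. The only consecutive pair $i<j$ of $A$ with $j\ge\ell$ has $i+1\le\ell$. So $h_A$ has total weight at most $\frac12$ on labels greater than $\ell$.
* Suppose $(p,p')=(0,1)$. Then $h_A$ is supported on labels less than $\ell-1$. The only consecutive pair $i<j$ of $B$ with $i<\ell$ has $j-1\ge\ell-1$. So $h_B$ has total weight at most $\frac12$ on labels less than $\ell-1$.

In either case $\langle h_A,h_B\rangle\le\frac12$. ∎

### 4.2. The shape of $\Lambda$

For $1\le y\le C_1+1$ we have $n-ty>0$, so
$$R_y=\Big\lfloor\frac{n-ty}{t+1}\Big\rfloor=\Big\lfloor\frac{n+y}{t+1}\Big\rfloor-y .$$
Call $y\in[C_1]$ *exceptional* if $t+1$ divides $n+y+1$. Then for $y\in[C_1]$,
$$\#\{x:C_x=y\}=R_y-R_{y+1}=\begin{cases}0&\text{if $y$ is exceptional,}\\1&\text{otherwise.}\end{cases}\tag{9}$$
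In particular, the positive terms of the sequence $C_1,C_2,\dots$ are strictly decreasing.

For $y\in[C_1]$, define
$$\xi(y)=R_{y+1}+1=\min\{x\ge1:C_x\le y\}.$$
No two consecutive integers are exceptional. So (9) shows that $\xi$ takes each value at most twice, and that
$$C_{\xi(y)}=\begin{cases}y-1&\text{if $y$ is exceptional,}\\y&\text{otherwise.}\end{cases}\tag{10}$$

### 4.3. The profile and vectors of a vertex

Fix a vertex and read its list one entry at a time. Let $o$ and $z$ be the numbers of odd and even entries read so far. Initially $R_{z+1}-o=R_1>0$. While this quantity is positive we have $z+1\le C_1$, so by (9) the next entry lowers it by $0$ or $1$. It cannot stay positive forever, because $\Lambda$ is finite. Stop when it first reaches $0$, and let $a$ be the resulting profile. Then
$$o=R_{z+1}\qquad\text{and}\qquad z\le C_1 .$$
The columns of $\Lambda$ that extend above row $z$ are exactly the first $o$ columns. Hence
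$$\sum_{y\le z}R_y+\sum_{x\le o}C_x=|\Lambda|+oz.\tag{11}$$

Next we arrange the even entries. For $i\ge1$, let $A_i=\{j\text{ even}:a_j\ge i\}$. List the nonempty sets $A_i$ in order of decreasing $i$, so that each is contained in the next. Their sizes sum to $z$. Split $[z]$ into consecutive intervals, called *rounds*, whose lengths are the sizes of these sets in this order. For $y\in[z]$, let $A(y)$ be the set whose round contains $y$. Then
$$\sum_{y\le z}f_{A(y)}=\sum_i\mathbf 1_{A_i}=a_{\rm even},\tag{12}$$
where $a_{\rm even}$ and $a_{\rm odd}$ denote the restrictions of $a$ to the even and odd labels.

For $x\ge1$, put $I_x=\{y\in[z]:\xi(y)=x\}$. We have $|I_x|\le2$. Also $I_x=\varnothing$ for $x\le o$, because $\xi(y)\ge R_{z+1}+1=o+1$ for $y\le z$.

We now define $F_y$, $G_x$ and auxiliary vectors $b_x$.

* If $x\le o$, let $G_x=b_x$ be the indicator vector of the odd labels $j$ with $a_j\ge x$.
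* If $I_x\ne\varnothing$, let $(\bar f_x,\bar g_x)$ be the average of the states $(f_{A(y)},g_{A(y)})$ over $y\in I_x$. Set
$$F_y=\bar f_x\quad(y\in I_x),\qquad G_x=|I_x|\,\bar g_x,\qquad b_x=|I_x|\,\bar f_x .$$
* All remaining vectors $F_y$, $G_x$ and $b_x$ are zero.

The vectors $F_y$ and $G_x$ have the supports required in Lemma 5. By (7), their coordinates lie in $[0,1]$. By (7) and (12),
$$\sum_xb_x=a,\qquad G_x(\ge\ell)\le b_x(\ge\ell),\qquad G_x(<\ell)\le b_x(<\ell).\tag{13}$$

### 4.4. Verification of (A)

Consider two vertices, and use primes for the data of the later one. The function $\xi$ is the same for both. Since $\sum_x b_x=a$ and $\sum_x b_x'=a'$, it suffices to prove, for every $x$ and $\ell$, that
$$\sum_{y\in I_x\cap I_x'}\langle F_y,F_y'\rangle+\langle G_x,G_x'\rangle\le b_x(\ge\ell)+b_x'(<\ell).\tag{14}$$

If $I_x$ or $I_x'$ is empty, the first sum vanishes, and (14) follows from (4) and (13).

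Otherwise let $p=\min\{|I_x|,|I_x'|\}$. Then $|I_x\cap I_x'|\le p$ and $|I_x||I_x'|\le2p$. By Lemma 6, the left side of (14) is at most
$$p\big(\langle\bar f_x,\bar f_x'\rangle+2\langle\bar g_x,\bar g_x'\rangle\big)\le p\big(\bar f_x(\ge\ell)+\bar f_x'(<\ell)\big)\le b_x(\ge\ell)+b_x'(<\ell).$$
This proves (A).

### 4.5. Verification of (B)

We split the left side of (B) into three parts. First, since $|F_y|=1$ for $y\le z$,
$$\sum_yR_y|F_y|=\sum_{y\le z}R_y.\tag{15}$$

Second, number the chosen odd entries $1,\dots,o$. Suppose that the $i$-th of them is the $d_i$-th occurrence of its value. Then $\sum_i(i-d_i)=D(a_{\rm odd})$. Since $C_1>\dots>C_o$, we have $C_{d_i}\ge C_i+i-d_i$. Therefore
$$\sum_{x\le o}C_x|G_x|=\sum_{i\le o}C_{d_i}\ge\sum_{x\le o}C_x+D(a_{\rm odd}).\tag{16}$$

Third, by (6),
$$\sum_{x>o}C_x|G_x|=\sum_{y\le z}\Big(1-\frac1{|A(y)|}\Big)C_{\xi(y)}.$$
Consider a round $\{y_0+1,\dots,y_0+d\}$ with set $A$. There are only $t+1$ even labels, so $d\le t+1$, and the round contains at most one exceptional integer. By (10), the round contributes at least
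$$\frac{d-1}{d}\Big(dy_0+\binom{d+1}2-1\Big)=(d-1)\Big(y_0+\frac{d+1}2-\frac1d\Big)\ge(d-1)y_0+\binom d2 .$$
For $d=1$ both sides of the last inequality are zero. For $d\ge2$ it follows from $1/d\le1/2$.

Now build $a_{\rm even}$ by adding the vectors $\mathbf 1_A$ round by round. When this round is added, all $y_0$ earlier entries have their values in $A$. So the number of pairs of unequal entries increases by exactly $(d-1)y_0+\binom d2$. Summing over the rounds gives
$$\sum_{x>o}C_x|G_x|\ge D(a_{\rm even}).\tag{17}$$

Add (15), (16) and (17), and use (11). The left side of (B) is at least
$$|\Lambda|+oz+D(a_{\rm odd})+D(a_{\rm even})=|\Lambda|+D(a).$$
This proves (B).

Lemma 5 now gives $\operatorname{bad}(\phi)\ge N$ for even $s$. Together with the odd case, (1) and Theorem 2(a), this proves Theorem 1. ∎

## 5. Lower bounds for arbitrary uniformity

### Proof of Theorem 2(b)

Write $s-1=q(r-1)+\rho$ with $0\le\rho\le r-2$. Then $q_i=q+1$ for $i\le\rho$, and $q_i=q$ otherwise. Let $H$ be a $P_s^{(r)}$-free hypergraph on $[n]$.

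Fix positive integers $x_1,\dots,x_{r-2}$. Put
$$c_0=0,\qquad c_i=x_1+\dots+x_i,\qquad B=\{c_0,\dots,c_{r-2}\},\qquad c=c_{r-2}.$$
Consider the pairs $(v,w)$ with $1\le v<w\le n-c_\rho$ and $w-v>c$. Call such a pair *open* if every $r$-window of
$$\big((B+v)\cup(B+w)\big)\cap[n]$$
is an edge of $H$. Otherwise call it *blocked*.

Suppose that $v_0<\dots<v_q$ and that all the pairs $(v_{i-1},v_i)$ are open. The set $[n]\cap\bigcup_i(B+v_i)$ has at least $q(r-1)+\rho+1=s$ elements. Each of its $r$-windows lies in two consecutive translates of $B$, and so is an edge. This contradicts the choice of $H$.

Colour each $v\le n-c_\rho$ by the number of terms in a longest increasing sequence that ends at $v$ and has all its consecutive pairs open. By the previous paragraph, the colours lie in $[q]$. Any two vertices of the same colour at distance greater than $c$ form a blocked pair. A colour class of size $m$ contains at least $\sum_{y\ge1}(m-c-y)_+$ such pairs. The number of blocked pairs is therefore at least
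$$\sum_{y\ge1}\big(n-c_\rho-q(c+y)\big)_+=\sum_{y\ge1}\Big(n-\sum_{i=1}^{r-2}q_ix_i-q_{r-1}y\Big)_+ .$$
Summing over $x_1,\dots,x_{r-2}$ gives at least $N$ triples $(B,v,w)$ for which $(v,w)$ is blocked.

Each such triple has a non-edge of the form
$$\{v+c_i,\dots,v+c_{r-2},\ w+c_0,\dots,w+c_i\},\qquad 0\le i\le r-2.$$
This set and the index $i$ determine $(B,v,w)$. So each non-edge arises from at most $r-1$ triples, and $H$ has at least $N/(r-1)$ non-edges. ∎

### Proof of Theorem 2(c)

We use the packing of [1], described in a way that does not depend on the parity of $n$. Let $d=s-r\le r-1$. For an $(r-d)$-set $X\subseteq[n]$, put
$$c=\min\{\min X-1,\ n-\max X\}.$$
For each $d$-set $Y\subseteq[c]$, take the natural tight path on the $s$ vertices
$$Y\cup X\cup(Y+n-c).$$

An edge of this path consists of $X$, a final segment of $Y$, and the translate of the complementary initial segment of $Y$. We have $X\subseteq[c+1,n-c]$, and the other vertices lie outside this interval. So $X$ consists of the $r-d$ vertices of the edge closest to $(n+1)/2$. The edge thus determines $X$, then $c$, and then $Y$. Hence these paths are pairwise edge-disjoint.

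The condition on the pair $(X,Y)$ is that $X\subseteq[\max Y+1,\,n-\max Y]$, where $\max\varnothing=0$. Write $Y=\{x_1,\,x_1+x_2,\,\dots,\,x_1+\dots+x_d\}$. The number of paths is
$$\sum_{x_1,\dots,x_d\ge1}\binom{(n-2x_1-\dots-2x_d)_+}{r-d}.$$
This equals $N$, because $q_1=\dots=q_d=2$ and all other $q_i$ equal $1$. Each path must contain a non-edge, so $\tau\ge N$. Part (a) gives equality. ∎

## 6. The remaining cases

We have shown that $\tau(n;r,s)=N(n;r,s)$ when $r\le3$ or $s\le2r-1$, and that $N$ is always the optimum among monotone labelings. I conjecture that $\tau(n;r,s)=N(n;r,s)$ for all parameters.

The first open case is $P_8^{(4)}$. There, the packing bound of [1] and Theorem 2(a) place the limiting density of non-edges between $1/16$ and $1/12$. The conjectured value is $1/12$.
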